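\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\area}{\mathrm{area}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Averaging sequences and the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alcalde Cuesta and Rechtman showed that an averaging sequence of a compact
lamination, weighted by a continuous cocycle, produces a tangentially smooth
measure with prescribed modular form, and that this measure is harmonic when
the weight is. We give a short proof, which applies the divergence theorem
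to two explicit vector fields. It uses no discretization and no bound on the
modified volume of the plaques, and it allows leaves with holonomy.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of J.~F.~Plante \cite{plante} and of S.~E.~Goodman and
J.~F.~Plante \cite{goodmanplante}, a standard way to obtain a transverse
invariant measure is to average over pieces of leaves with relatively small
boundary. One can count intersections with a transversal or, following
D.~Sullivan \cite{sullivan}, integrate along the leaves. Averaging conditions
weighted by a cocycle were studied by V.~A.~Kaimanovich \cite{kaimanovich},
and B.~Schapira \cite{schapira} obtained quasi-invariant transverse measures
from limits of weighted leafwise averages. F.~Alcalde Cuesta and A.~Rechtman
introduced a weighted isoperimetric condition for domains in the leaves, and
asked whether the resulting limit measures are tangentially smooth
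\cite{minimal}. The main theorem of their next paper
\cite[Theorem~4.10]{AR} gives a positive answer for continuous cocycles, and
shows that harmonic weights produce harmonic measures.
\medbreak

The purpose of this paper is to give a simpler proof of that result, stated
here as Theorem~\ref{main}. The proof in \cite{AR} replaces the domains by
their traces on a transversal, solves a discrete version of the problem,
builds a second measure from the solution, and identifies it with the limit
measure. We work with the limit measure alone. If $h$ is the weight, the
divergence theorem shows that this measure annihilates $\Div(hX)/h$ for
vector fields $X$ along the leaves. One choice of $X$ says that, after
division by the expected density, the measure has zero derivative along the
plaques. It is then a product in each chart, which is the first assertion of
the theorem. Another choice of $X$ gives harmonicity.
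\medbreak

The ingredients are classical. For constant $h$, the argument is the local
content of Sullivan's: Stokes' theorem produces a foliation cycle, and a
foliation cycle comes from a transverse measure \cite{sullivan}. The
divergence formula is a known property of measures that already have a
modular form (see \cite{candel} and \cite[Lemma~7.4]{BGM}); we use it in the
opposite direction. Test functions of product type appear in the same way in
S.~Matsumoto's proof \cite[Theorem~2.3]{matsumoto} of L.~Garnett's local
description of harmonic measures \cite{garnett}. The second vector field is
that of Green's formula, which is also used in \cite{AR}. Our contribution is
the observation that these ingredients make the whole discrete part of the
proof unnecessary. No result from the papers just cited is needed.
\medbreak

Section~\ref{Spre} fixes the definitions, and Section~\ref{Smain} contains
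the theorem and its complete proof. The examples of Section~\ref{Sex} explain
the form of the statement. In Section~\ref{Sfc} we compare the two proofs.

\section{Preliminaries}\label{Spre}

\subsection{Laminations and equivalence relations}

Let $\F$ be a $d$-dimensional lamination of class $C^r$, $1\le r\le\infty$,
of a compact metrizable space $M$. We fix a finite atlas of foliated charts
$U_i\cong P_i\times T_i$, where $P_i$ is an open ball of $\rr^d$ and $T_i$ is
locally compact, separable and metrizable. We write $(x,y)$ for the
coordinates, $\partial_k=\partial/\partial x_k$, and $\pi_i:U_i\to T_i$ for
the projection, whose fibers $P_y$ are the plaques. As usual, a plaque of
$U_i$ meets at most one plaque of $U_j$, so that
$\pi_j=\gamma_{ij}\circ\pi_i$ on $U_i\cap U_j$ for a homeomorphism
$\gamma_{ij}$ between open subsets of $T_i$ and $T_j$. Lying on the same leaf
is an equivalence relation $\R$ on $T=\bigsqcup T_i$.

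A function or tensor is \emph{tangentially $C^s$} if its derivatives in $x$
of order at most $s$ exist and are continuous in $(x,y)$. We fix a
tangentially $C^{r-1}$ Riemannian metric $g$ along the leaves, with volume
$d\vol$ and hypersurface area $d\area$. The differential $d_\F$, the gradient
and the divergence are taken along the leaves.

\subsection{Tangentially smooth and harmonic measures}

\begin{definition}[\cite{minimal}]\label{defsmooth}
A finite Borel measure $\mu$ on $M$ is \emph{tangentially smooth}, with
\emph{modular form} $\eta$, if in each chart
\[
d\mu=h_i(x,y)\,d\vol(x,y)\,d\nu_i(y),
\]
where $\nu_i$ is a measure on $T_i$ and, on $\nu_i$-almost every plaque,
$h_i$ is a positive function of class $C^{r-1}$ with $d_\F\log h_i=\eta$.
\end{definition}

\begin{definition}[\cite{garnett}]
The measure $\mu$ is \emph{harmonic} if $\int\Delta_\F f\,d\mu=0$ for all
tangentially $C^2$ functions $f$ on $M$, where $\Delta_\F=\Div\grad$.
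\end{definition}

\noindent
As in \cite{AR}, when $r=1$ any statement involving $\Delta_\F$ refers to a
smoother $C^1$-equivalent atlas, in which $g$ is assumed to be at least
tangentially $C^1$.

\subsection{Modular form associated to a cocycle}\label{Smod}

Let $\delta:\R\to\rr_+^*$ be a continuous cocycle. All we use is that
$\delta(y,z)\delta(z,z')=\delta(y,z')$ and that the functions
$y\mapsto\delta(y,\gamma_{ij}(y))$ are continuous. Take a tangentially $C^r$
partition of unity $\{\rho_j\}$, with $\rho_j$ compactly supported in $U_j$.
On the leaf through $z\in T$ put
\[
h^z(p)=\prod_{j\,:\,p\in U_j}\delta(\pi_j(p),z)^{\rho_j(p)}.
\]
Since $\sum\rho_j=1$, the cocycle identity gives
\begin{equation}\label{base}
h^z=\delta(y,z)\,h^y\qquad\text{for }(y,z)\in\R.
\end{equation}
Every leaf thus carries a positive function $h$, its \emph{weight}, which is
defined up to a constant factor.

\begin{definition}[\cite{AR}]
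The \emph{modular form} of $\delta$ is $\eta=d_\F\log h$.
\end{definition}

\noindent
For $p\in U_i$ let $h_i(p)=h^{\pi_i(p)}(p)$, so that
$\log h_i=\sum_j\rho_j\log\delta(\pi_j,\pi_i)$. These are the local densities
of \cite[\S4.3]{AR}. Each function $\delta(\pi_j,\pi_i)$ is continuous on
$U_i\cap U_j$ and locally constant along the leaves, so $h_i$ is tangentially
$C^r$. By \eqref{base},
\begin{equation}\label{const}
h/h_i\ \text{ is constant on each plaque of }U_i.
\end{equation}
In particular $\eta=d_\F\log h_i$ on $U_i$. Hence $\eta$ is continuous on
$M$, and therefore bounded.

\section{Averaging sequences in the continuous setting}\label{Smain}

By a \emph{domain} we mean a nonempty compact $d$-dimensional submanifold of
a leaf, with Lipschitz boundary. Corners are thus allowed, and the leaf may
have holonomy. The \emph{modified volume} and \emph{modified area} are
\[
\vol_\eta(V)=\int_V h\,d\vol,\qquad
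\area_\eta(\partial V)=\int_{\partial V}h\,d\area
\]
(see Section~\ref{Sconv} about this convention).

\begin{definition}[\cite{AR}]
A sequence of domains $V_n$, contained in leaves $L_n$, is an
\emph{$\eta$-averaging sequence} if
\[
\varepsilon_n=\frac{\area_\eta(\partial V_n)}{\vol_\eta(V_n)}
\longrightarrow0 .
\]
Its \emph{limit set} consists of the points of $M$ all of whose neighborhoods
meet $V_n$ for infinitely many $n$. Its \emph{averages} are the probability
measures $\mu_n$ on $M$ given by
\[
\int f\,d\mu_n=\frac1{\vol_\eta(V_n)}\int_{V_n}f\,h\,d\vol .
\]
\end{definition}

\noindent
Neither $\varepsilon_n$ nor $\mu_n$ depends on the constant factor in $h$.
Since $M$ is compact and metrizable, some subsequence of $\{\mu_n\}$
converges weakly to a probability measure.

\begin{theorem}\label{main}
Let $\F$ be a $C^r$ lamination of a compact space $M$, $1\le r\le\infty$, and
let $\eta$ be the modular form of a continuous cocycle
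$\delta:\R\to\rr_+^*$. Let $\mu$ be any weak limit point of the averages of
an $\eta$-averaging sequence $\{V_n\}$. Then:
\smallskip

\noindent
i) $\mu$ is tangentially smooth with modular form $\eta$, and its support
lies in the limit set of $\{V_n\}$;
\smallskip

\noindent
ii) if on each leaf $L_n$ the form $\eta$ has a primitive $\log h$ with $h$
harmonic, then $\mu$ is harmonic.
\end{theorem}

\begin{proof}
We may assume that $\mu_n\to\mu$. An open set that meets only finitely many
$V_n$ is $\mu$-null, which proves the assertion on the support.

Let $X$ be a bounded vector field along the leaves, of class $C^1$ on $L_n$,
and let $N$ be the outward unit normal of $\partial V_n$. The divergence
theorem gives
\begin{equation}\label{key}
\left|\int\frac{\Div(hX)}{h}\,d\mu_n\right|
=\frac1{\vol_\eta(V_n)}\left|\int_{\partial V_n}g(X,N)\,h\,d\area\right|
\le\varepsilon_n\|X\|_\infty .
\end{equation}

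\noindent
i) In the chart $U_i$ write $h_i\,d\vol=w\,dx$, where $w=h_i\sqrt{\det g}$ is
continuous and positive. By \eqref{const}, the coordinate formula for the
divergence reads $\Div(hX)/h=w^{-1}\sum_k\partial_k(wX^k)$. Given
$a\in C_c^\infty(P_i)$ and $b\in C_c(T_i)$, take
\[
X=\frac{a(x)\,b(y)}{w}\,\partial_k,
\qquad\text{so that}\qquad
\frac{\Div(hX)}h=\frac{\partial_ka(x)\,b(y)}{w}.
\]
Extended by zero, both are continuous on $M$. (If $r=1$, this $X$ need not be
$C^1$, but \eqref{key} still holds. On each plaque the flux form
$\iota_{hX}d\vol$ is a constant multiple of the smooth compactly supported
form $a\,\iota_{\partial_k}dx$, so we apply Stokes' theorem in each plaque
and add.) Letting $n\to\infty$ in \eqref{key}, we find that the Radon measure
$\sigma=w^{-1}\mu|_{U_i}$ satisfies
\[
\int\partial_ka(x)\,b(y)\,d\sigma=0,\qquad k=1,\dots,d.
\]
For fixed $b$, the distribution $a\mapsto\int ab\,d\sigma$ on the ball $P_i$
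therefore has zero gradient. Such a distribution is constant, because its
mollifications are. So there is a number $\nu_i(b)$ with
\[
\int a(x)\,b(y)\,d\sigma=\nu_i(b)\int_{P_i}a\,dx
\qquad\text{for all }a\in C_c^\infty(P_i).
\]
Choosing $a\ge0$ of integral $1$ shows that $\nu_i$ is a positive linear
functional on $C_c(T_i)$, that is, a Radon measure. The products $a(x)b(y)$
determine a Radon measure on $P_i\times T_i$, so $\sigma=dx\otimes\nu_i$.
Multiplying by $w$, we obtain
\begin{equation}\label{product}
d\mu=h_i\,d\vol\,d\nu_i\qquad\text{on }U_i.
\end{equation}
As $h_i$ is tangentially $C^r$ and $d_\F\log h_i=\eta$, this proves i).
\medbreak

\noindent
ii) Two primitives of $\eta$ on a leaf differ by a constant, so the weight
$h$ is harmonic on $L_n$. Given a tangentially $C^2$ function $f$, take
\[
X=\grad f-f\grad\log h,
\]
which is bounded on $M$ because $\eta$ is. On $L_n$ we have
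$\Div(hX)=h\,\Delta_\F f-f\,\Delta_\F h=h\,\Delta_\F f$. Thus \eqref{key}
gives $\int\Delta_\F f\,d\mu=\lim_n\int\Delta_\F f\,d\mu_n=0$.
\end{proof}

The quasi-invariant transverse measure, which has to be constructed first in
\cite{AR}, is now a by-product.

\begin{corollary}
The measure $\nu=\sum\nu_i$ on $T$ is quasi-invariant, with Radon--Nikodym
cocycle $\delta$.
\end{corollary}

\begin{proof}
Let $\gamma=\gamma_{ij}$, let $B$ be a Borel subset of its domain, and let
$f\in C_c(U_i\cap U_j)$ be nonnegative. Put $F(y)=\int_{P_y}fh_i\,d\vol$. We
have $h_j=\delta(\pi_i,\pi_j)h_i$ by \eqref{base}, so computing
$\int_{\pi_i^{-1}(B)}f\,d\mu$ by \eqref{product} in the two charts gives
\[
\int_BF\,d\nu_i=\int_BF(y)\,\delta(y,\gamma(y))\,d(\gamma^{-1}_*\nu_j)(y).
\]
Near any point of the domain of $\gamma$, some such $F$ is positive. Hence
$d\nu(y)=\delta(y,\gamma(y))\,d\nu(\gamma(y))$. The cocycle identity extends
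this to all compositions of the $\gamma_{ij}$, and these generate $\R$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{main} uses the cocycle only through the functions
$h_i$ and $h$. It therefore applies to any foliated $1$-form $\eta$ that
equals $d_\F\log h_i$ on each $U_i$, with $h_i$ positive and tangentially
$C^r$. Moreover, $V_n$ may lie in any covering of a leaf on which $\eta$ has
a primitive $\log h$: one lifts $X$ to the covering and pushes $\mu_n$ and
$V_n$ down to $M$, and \eqref{key} is unchanged. This includes the extension
to holonomy covers announced at the end of \cite[\S4]{AR}.
\end{remark}

\section{Examples}\label{Sex}

In this section $M$ is the $3$-torus, foliated by the orbits of a free action
$p\mapsto p+v$ of $\rr^2$ by translations. The leaves are Euclidean planes.
We use charts $(v,y)\mapsto y+v$, with $v=(v_1,v_2)$ in a small disc and $y$
in a short transverse segment.

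\subsection{Averaging sequences that miss the transversal}\label{Smiss}

Let $\delta=1$, and take discs in the leaves whose radii tend to infinity and
whose boundaries avoid $T$. Each contains finitely many points of $T$. Remove
small disjoint open discs around these points, of total perimeter less than
$1$. The resulting domains form an averaging sequence with
$V_n\cap T=\emptyset$. So the traces of an averaging sequence need not form a
discrete averaging sequence.

\subsection{The modified area}\label{Sconv}

In \cite{AR}, $\vol_\eta$ and $\area_\eta$ are described as the volume and
area of a modified metric, written $(h/h(y_n))g$ for a base point
$y_n\in L_n$. The proof and the examples given there use the weight
$h/h(y_n)$ for both quantities, and their ratio is stated to be independent
of $y_n$. This is the convention that we have followed.

A literal conformal change of metric would make the statement false. Indeed,
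let $\delta(y+v,y)=e^{v_1}$, let all the $V_n$ be one fixed disc $V$, and
choose $y_n$ in its leaf with $h(y_n)\to0$. For the metric $(h/h(y_n))g$, the
isoperimetric ratio of $V$ is a constant times $h(y_n)^{1/2}$, which tends to
$0$. But the limit set $V$ contains no leaf, whereas the support of a measure
as in Definition~\ref{defsmooth} is a union of leaves.

\subsection{Borel cocycles}

A remark following \cite[Theorem~4.10]{AR} asserts that continuity of
$\delta$ can be relaxed to Borel measurability. This is not so without
further hypotheses. Fix a leaf $L$, and let $\delta(y+v,y)$ be $1$ on $L$ and
$e^{v_1}$ elsewhere. The functions $h_i$ are bounded and $\eta=0$ on $L$, so
large discs in $L$ form an $\eta$-averaging sequence.

Suppose that $\mu$ is a finite tangentially smooth measure with modular form
$\eta$. Its restriction to $L$ is a finite multiple of the Euclidean area of
finite total mass, so $\mu(L)=0$. Let $v_1^j$ be the first coordinate of the
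chart $U_j$, and let $u=\sum_j\rho_jv_1^j$. Outside $L$ we have
$\log h_i=v_1^i-u$, and so $\eta(\partial_1)=1-\partial_1u$. A partition of
unity and integration by parts on the plaques give
\[
\int_{M\setminus L}\bigl(\partial_1f+f\,\eta(\partial_1)\bigr)\,d\mu=0
\]
for every tangentially $C^1$ function $f$. For $f=e^u$ the integrand is
$e^u>0$. Hence $\mu=0$.

\section{Final comments}\label{Sfc}

\subsection{Discrete and continuous averaging sequences}

The only earlier proof of the full statement of Theorem~\ref{main} that we
know is the one in \cite{AR}. For part i) it has four steps:
\begin{enumerate}
\item the traces $A_n=V_n\cap T$ are taken as a discrete averaging sequence
for $\delta$;
\item $\vol_\eta(V_n)$ is compared, from above and below, with the weighted
cardinality of $A_n$;
\item a separate theorem \cite[Theorem~3.6]{AR} produces a quasi-invariant
measure from $\{A_n\}$, with a reduction of the pseudogroup if $T$ is not
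compact;
\item this measure is spread along the plaques, and the result is identified
with a multiple of $\mu$.
\end{enumerate}
The first two steps are where the bound on the modified volume of the plaques
is used. By Section~\ref{Smiss}, they also require in general a preliminary
modification of the domains or of the transversal. None of the four steps
occurs in the proof above. Plaques that are only partly covered by $V_n$ need
no separate treatment, since their whole effect is the boundary integral in
\eqref{key}.

\subsection{Harmonicity}

For part ii), both proofs rest on Green's formula. In \cite{AR} its two
boundary terms are treated separately, and
$\int_{\partial V_n}f\,\partial_Nh\,d\area$ is discarded because the total
flux of $\grad h$ vanishes. Since $\partial_Nh$ may change sign, an estimate
is needed at this point. The identity $\partial_Nh=\eta(N)\,h$ supplies it,
and makes ii) a second case of the inequality \eqref{key} already used
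for~i).

\begin{thebibliography}{99}

\bibitem{minimal}
F.~Alcalde Cuesta and A.~Rechtman,
\emph{Minimal F{\o}lner foliations are amenable},
Discrete Contin. Dyn. Syst. \textbf{31} (2011), 685--707; arXiv:1001.2793.

\bibitem{AR}
F.~Alcalde Cuesta and A.~Rechtman,
\emph{Averaging sequences},
Pacific J. Math. \textbf{255} (2012), 1--23; arXiv:1011.3992.
References in the text are to the arXiv version.

\bibitem{BGM}
C.~Bonatti, X.~G\'omez-Mont and M.~Mart\'{\i}nez,
\emph{Foliated hyperbolicity and foliations with hyperbolic leaves},
arXiv:1510.05026.

\bibitem{candel}
A.~Candel,
\emph{The harmonic measures of Lucy Garnett},
Adv. Math. \textbf{176} (2003), 187--247.

\bibitem{garnett}
L.~Garnett,
\emph{Foliations, the ergodic theorem and Brownian motion},
J. Funct. Anal. \textbf{51} (1983), 285--311.

\bibitem{goodmanplante}
S.~E.~Goodman and J.~F.~Plante,
\emph{Holonomy and averaging in foliated sets},
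J. Differential Geom. \textbf{14} (1979), 401--407.

\bibitem{kaimanovich}
V.~A.~Kaimanovich,
\emph{Amenability, hyperfiniteness, and isoperimetric inequalities},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{325} (1997), 999--1004.

\bibitem{matsumoto}
S.~Matsumoto,
\emph{The dichotomy of harmonic measures of compact hyperbolic laminations},
arXiv:1002.0394.

\bibitem{plante}
J.~F.~Plante,
\emph{Foliations with measure preserving holonomy},
Ann. of Math. \textbf{102} (1975), 327--361.

\bibitem{schapira}
B.~Schapira,
\emph{Mesures quasi-invariantes pour un feuilletage et limites de moyennes
longitudinales},
C. R. Math. Acad. Sci. Paris \textbf{336} (2003), 349--352.

\bibitem{sullivan}
D.~Sullivan,
\emph{Cycles for the dynamical study of foliated manifolds and complex
manifolds},
Invent. Math. \textbf{36} (1976), 225--255.

\end{thebibliography}

\end{document}
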